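\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\dv}[1]{\mathbf{d}(#1)}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof that metric dimension is FPT by treewidth in chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Metric dimension in chordal graphs: a short proof}
\institute{}
\maketitle

\begin{abstract}
A set of vertices of a graph is \emph{resolving} if no two vertices have the same distances to all its elements, and the \emph{metric dimension} is the least size of such a set. Bousquet, Deschamps and Parreau proved that computing it is FPT parameterized by treewidth in chordal graphs.

We give a short and elementary proof of their theorem, with the same running time. We show that a set of vertices of a chordal graph is resolving as soon as it distinguishes the vertices at distance at most three from each other. This yields an exchange property for partial solutions, and then an algorithm with a single rule.
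\end{abstract}

\section{Introduction}

How many landmarks does a network need if each node is to be recognized from its distances to them? This question goes back to Slater~\cite{slater} and to Harary and Melter~\cite{harary}.

Let $G=(V,E)$ be a connected graph with distance function $d$. A \emph{pair} always means an ordered pair of distinct vertices. A set $S\subseteq V$ \emph{resolves} the pair $(u,v)$ if $d(s,u)\neq d(s,v)$ for some $s\in S$, and it is a \emph{resolving set} if it resolves every pair. The \textsc{Metric Dimension} problem asks whether a given graph has a resolving set of at most a given size. It is easy on trees~\cite{harary,slater}, but NP-complete on two other classes of chordal graphs, namely split graphs~\cite{epstein} and interval graphs~\cite{interval}.

\paragraph{Parameterized algorithms.}
With the solution size as parameter, the problem is W[2]-hard in general~\cite{hartung}, and fixed-parameter tractable (FPT) on interval graphs~\cite{interval} and on graphs of bounded tree-length~\cite{belmonte}. Treewidth alone does not help: the problem is W[1]-hard for this parameter~\cite{bonnet} and NP-hard for treewidth $24$~\cite{li}. Recent preprints show NP-hardness for treewidth two~\cite{benoit}, and for graphs of treewidth three whose induced cycles have length at most four~\cite{cos}. Chordal graphs, whose treewidth is their clique number minus one, behave differently.

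\begin{theorem}[Bousquet, Deschamps and Parreau~\cite{bdp}]\label{thm:main}
There is a computable function $f$ such that \textsc{Metric Dimension} can be solved in time $O(n^3+n^2\cdot f(\omega))$ on chordal graphs with $n$ vertices and clique number $\omega$. In particular, on chordal graphs it is FPT parameterized by treewidth.
\end{theorem}

The proof in~\cite{bdp} guesses one vertex of the solution, roots a nice clique tree at it, and solves an extended problem at each node. Most of the work goes into stating fourteen compatibility conditions for the join, introduce and forget nodes, and proving the three resulting recurrences in both directions. The same scheme was later adapted to the parameter treewidth plus diameter~\cite{double}.

We give a proof of Theorem~\ref{thm:main}, with $f(\omega)=2^{2^{O(\omega)}}$, that needs none of these steps. It has two ingredients. First, only pairs at distance at most three have to be resolved (Lemma~\ref{lem:local}). Second, a partial solution on one side of a clique separator can be replaced by any other that fails on the same types of pairs (Lemma~\ref{lem:exchange}). The algorithm therefore stores actual partial solutions, forms their unions, and discards the redundant ones. The types on which a union fails are read directly from the distances in $G$, so there is no recurrence on types to design or verify. Our only external tool is Dirac's theorem on minimal separators.

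Several ideas come from earlier work. Foucaud et al.~\cite{interval} proved the analogue of Lemma~\ref{lem:local} for interval graphs, with distance two. A version for chordal graphs, relative to a bag of the clique tree, appears in~\cite{bdp}. Like ours, its proof moves both vertices of a pair to well-chosen neighbours. We also follow~\cite{bdp} in describing vertices and pairs by their distances to a clique separator. Keeping one best partial solution in each equivalence class is a classical method, see for instance~\cite{bern}.

Section~\ref{sec:prelim} contains the properties of chordal graphs that we need. The exchange property and the algorithm are given in Section~\ref{sec:algo}, and the running time is analysed in Section~\ref{sec:proof}.

\paragraph{Further work.}
Our function $f$ is doubly exponential because a partial solution is summarized by a set of tuples of vectors. We leave open the question, raised in~\cite{bdp}, of whether a single exponential is possible.

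\section{Preliminaries}\label{sec:prelim}

\subsection{Splitting a chordal graph}

As in~\cite{bdp}, graphs are finite, simple and connected. From now on, $G=(V,E)$ has $n\geq 2$ vertices and clique number $\omega$, and it is \emph{chordal}: it has no induced cycle of length four or more. For $U\subseteq V$, we write $G[U]$ for the subgraph induced by $U$, and $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. The empty set counts as a clique.

A set $K\subseteq V\setminus\{u,v\}$ \emph{separates} $u$ from $v$ if it meets every path between them. Dirac's theorem~\cite{dirac} states that, in a chordal graph, every inclusion-minimal set separating two given vertices is a clique. The next fact is folklore.

\begin{lemma}\label{lem:complete}
If $C\neq\emptyset$ induces a connected subgraph and $K\subseteq N(C)$ is a clique, then some vertex of $C$ is adjacent to all of $K$.
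\end{lemma}

\begin{proof}
Choose $x\in C$ with the most neighbours in $K$, and suppose that $z\in K$ is not one of them. Let $P$ be a shortest path from $x$ to $z$ in $G[C\cup\{z\}]$. Every neighbour $w\in K$ of $x$ is adjacent to both ends of the induced path $P$. It is then adjacent to all of $P$, since a gap between two successive neighbours of $w$ on $P$ would give an induced cycle of length at least four. So the vertex preceding $z$ on $P$ is adjacent to every such $w$ and to $z$, contradicting the choice of $x$.\qed
\end{proof}

A non-empty set $U\subseteq V$ is a \emph{piece} if $|U|=1$ or $N(U)$ is a clique. In particular, $V$ is a piece. The following lemma takes the place of a clique tree.

\begin{lemma}\label{lem:split}
Every piece $U$ with $|U|\geq 2$ can be partitioned into two pieces, in time $O(n^2)$.
\end{lemma}

\begin{proof}
If $G[U]$ is disconnected, take one component and the rest of $U$. The neighbourhoods of both parts lie in the clique $N(U)$. Otherwise, by Lemma~\ref{lem:complete}, some $x\in U$ is adjacent to all of $N(U)$. Take $\{x\}$ and $U\setminus\{x\}$; the neighbourhood of the latter lies in the clique $N(U)\cup\{x\}$. The component or the vertex $x$ is found by a graph search and a scan of the edges.\qed
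\end{proof}

\subsection{Close pairs and resolving sets}

A pair $(u,v)$ is \emph{close} if $d(u,v)\leq 3$.

\begin{lemma}\label{lem:local}
A set $S\subseteq V$ that resolves every close pair is a resolving set.
\end{lemma}

\begin{proof}
Since $G$ has an edge, $S$ contains some vertex $r$. Suppose that some pair $(u,v)$ is not resolved by $S$, and choose it with $d(r,u)$ minimum. Then $d(u,v)\geq 4$, so the vertices at distance exactly two from $u$ separate $u$ from $v$. Let $K$ be a minimal subset of them that still does. By Dirac's theorem, $K$ is a clique. It is not empty, and its vertices are at distance at least two from both $u$ and $v$. Lemma~\ref{lem:complete}, applied to the set formed by $u$ and its neighbours, gives a neighbour $u'$ of $u$ that is adjacent to all of $K$.

Let $s\in S$ and $\ell=d(s,u)=d(s,v)$. Take a shortest path from $s$ to $u$ and one from $s$ to $v$. Together they connect $u$ to $v$, so one of them contains a vertex $z\in K$. Whichever path it is, at least two of its edges come after $z$, so $d(s,z)\leq \ell-2$. Hence $d(s,u')\leq\ell-1$, and equality holds because $u'$ is adjacent to $u$. Thus
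\[ d(s,u')=d(s,u)-1\qquad\text{for all } s\in S. \]
By symmetry, $v$ has a neighbour $v'$ with $d(s,v')=d(s,v)-1$ for all $s\in S$. We have $u'\neq v'$ since $d(u,v)>2$. So $(u',v')$ is a pair not resolved by $S$, and $d(r,u')<d(r,u)$, a contradiction.\qed
\end{proof}

\section{Algorithm description}\label{sec:algo}

\subsection{Signatures of partial solutions}

Fix a piece $U$ with $|U|\geq 2$, and let $K$ be the clique $N(U)$. We call $U$ and $V\setminus U$ the two \emph{sides}. The \emph{distance vector} of a vertex $x$ is $\dv{x}=(d(x,z))_{z\in K}$. Adding an integer to a vector means adding it to each coordinate.

If $s$ and $x$ are on different sides, every path between them meets $K$, so $d(s,x)=\min_{z\in K}\,(d(s,z)+d(x,z))$. Consequently, if $x$ and $x'$ are on one side and $s$ is on the other, then for every integer $t$,
\begin{equation}\label{eq:shift}
\dv{x'}=\dv{x}+t\quad\Longrightarrow\quad d(s,x')=d(s,x)+t.
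\end{equation}

\begin{definition}\label{def:type}
The \emph{type} of a pair $(u,v)$ is the tuple
\[ \bigl(\text{side of } u,\ \text{side of } v,\ \dv{u}-c,\ \dv{v}-c\bigr), \]
where $c=\min_{z\in K}d(u,z)$ if $u$ and $v$ are on the same side and $K\neq\emptyset$, and $c=0$ otherwise. A type is \emph{small} if all coordinates of its two vectors are in $\{-3,\dots,4\}$. The \emph{signature} of a set $A\subseteq U$ is the set of small types of the pairs of $G$ that $A$ does not resolve.
\end{definition}

Every close pair $(u,v)$ has a small type. Indeed, if $u$ and $v$ are on the same side, the coordinates of $\dv{u}-c$ are $0$ or $1$ because $K$ is a clique, and those of $\dv{v}-c$ differ from them by at most three. Otherwise, a path of length at most three from $u$ to $v$ meets $K$, so $u$ and $v$ are within distance four of every vertex of $K$.

\begin{lemma}\label{lem:exchange}
Let $A,A'\subseteq U$ have the same signature and let $B\subseteq V\setminus U$. If $A\cup B$ is a resolving set, then so is $A'\cup B$.
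\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:local}, some close pair $(u',v')$ is resolved neither by $A'$ nor by $B$. Its type is small, so it lies in the common signature of $A'$ and $A$. Hence some pair $(u,v)$ of the same type is not resolved by $A$. Equality of types gives an integer $t$ such that $\dv{u'}=\dv{u}+t$ and $\dv{v'}=\dv{v}+t$, with $t=0$ if $u$ and $v$ are on different sides. In each of the following cases we find a pair that $A\cup B$ does not resolve, which is a contradiction.

\smallskip\noindent
Case 1: $u,v,u',v'\in U$. For $b\in B$, \eqref{eq:shift} gives
\[ d(b,u)=d(b,u')-t=d(b,v')-t=d(b,v). \]
So $A\cup B$ does not resolve $(u,v)$.

\smallskip\noindent
Case 2: $u,v,u',v'\notin U$. For $a\in A$, \eqref{eq:shift} gives
\[ d(a,u')=d(a,u)+t=d(a,v)+t=d(a,v'). \]
So $A\cup B$ does not resolve $(u',v')$.

\smallskip\noindent
Case 3: $u$ and $v$ are on different sides, say $u,u'\in U$ and $v,v'\notin U$. Then $t=0$, and for $a\in A$ and $b\in B$, \eqref{eq:shift} gives
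\[ d(a,u)=d(a,v)=d(a,v')\qquad\text{and}\qquad d(b,u)=d(b,u')=d(b,v'). \]
The vertices $u$ and $v'$ are distinct, being on different sides, and $A\cup B$ does not resolve $(u,v')$.\qed
\end{proof}

\subsection{Dynamic programming}

Given a piece $U$, the algorithm computes a list $\cL(U)$ of subsets of $U$. If $|U|=1$, it returns $\cL(U)=\{\emptyset,U\}$. Otherwise it applies the following rule.

\begin{quote}
Partition $U$ into pieces $U_1$ and $U_2$ by Lemma~\ref{lem:split}, and compute $\cL(U_1)$ and $\cL(U_2)$ recursively. Form all unions $A_1\cup A_2$ with $A_1\in\cL(U_1)$ and $A_2\in\cL(U_2)$. For each signature (with respect to $U$) that occurs among them, put in $\cL(U)$ one smallest union with this signature.
\end{quote}

\begin{lemma}\label{lem:correct}
For every piece $U$ and every minimum resolving set $S$ of $G$, there is $A\in\cL(U)$ such that $(S\setminus U)\cup A$ is a minimum resolving set of $G$.
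\end{lemma}

\begin{proof}
We use induction on $|U|$. If $|U|=1$, take $A=S\cap U$. Otherwise, apply the induction hypothesis to $U_1$ and $S$, and then to $U_2$ and the set obtained. This gives $A_1\in\cL(U_1)$ and $A_2\in\cL(U_2)$ such that $(S\setminus U)\cup A_1\cup A_2$ is a minimum resolving set. The list $\cL(U)$ contains a set $A$ with the same signature as $A_1\cup A_2$ and with $|A|\leq|A_1\cup A_2|$. Lemma~\ref{lem:exchange} with $B=S\setminus U$ concludes the proof.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to compute signatures quickly. We first compute all distances in $G$ by breadth-first search, in time $O(n^3)$. With each set $A$ in a list we store a \emph{labelling} $\lambda_A\colon V\to\{0,\dots,n-1\}$, in which two vertices have the same label exactly when they have the same distance to each vertex of $A$. For $A=\emptyset$ we take a constant labelling, and for $A=\{s\}$ we take the distance to $s$.

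Let $q=4\cdot 8^{2\omega}$. For every piece, the number of small types is at most $q$.

\begin{lemma}\label{lem:time}
For each union $A=A_1\cup A_2$ formed by the algorithm, a labelling and the signature of $A$ can be computed in time $O(q\omega n)$.
\end{lemma}

\begin{proof}
To obtain $\lambda_A$, radix sort the $n$ values $(\lambda_{A_1}(x),\lambda_{A_2}(x))$ and number the distinct ones. Then give each vertex $v$ the \emph{key} $(\lambda_A(v),\text{side of }v,\dv{v})$.

We test each possible small type $\tau=(X,Y,\mathbf{x},\mathbf{y})$ in turn. For a vertex $u\in X$, the integer $c$ of Definition~\ref{def:type} is the same for all pairs $(u,v)$ with $v\in Y$. If $\dv{u}-c=\mathbf{x}$, we say that $u$ \emph{requests} the key $(\lambda_A(u),Y,\mathbf{y}+c)$. Then $\tau$ is in the signature of $A$ if and only if some vertex requests the key of another vertex. The keys and the requests are at most $2n$ tuples, each with at most $\omega+2$ entries from a range of size $O(n)$. Radix sorting them together decides this condition in time $O(\omega n)$.\qed
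\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:correct} with $U=V$, the list $\cL(V)$ contains a minimum resolving set. A set is resolving exactly when its labelling is injective, so we compute $\cL(V)$ and return a smallest member with an injective labelling.

The recursion splits $V$ down to singletons, so it applies the rule $n-1$ times. By Lemma~\ref{lem:split}, the partitions take time $O(n^3)$ in total, as do the distances. There are at most $2^q$ signatures, so every list has at most $2^q$ members and each application of the rule forms at most $4^q$ unions. By Lemma~\ref{lem:time}, the total running time is $O(n^3+n^2\cdot f(\omega))$ with $f(\omega)=4^q q\,\omega=2^{2^{O(\omega)}}$.\qed
\end{proof}

\end{document}
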